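# Homoclinic chaos and a sharp efficiency threshold in omnivore communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that intraguild predation (IGP) can generate chaos through a Shilnikov homoclinic orbit, but the existence of such an orbit has not been proved. Here we prove it for the three-species model with Holling type-II feeding. Every resource–consumer pair that cycles or is weakly damped admits an omnivore for which the coexistence equilibrium has a Shilnikov loop. The saturation coefficients may be prescribed arbitrarily and may all vanish. Under an explicit dissipativity condition, strange attractors occur for a set of omnivore mortalities of positive measure. For linear feeding we also determine which conversion efficiencies allow chaos. A permanent community with a horseshoe exists if and only if the omnivore converts the resource less efficiently directly than through the intermediate predator. All proofs are analytic.

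**Keywords:** omnivory, intraguild predation, Shilnikov homoclinic orbit, strange attractor, permanence

## 1 Introduction

Whether a few interacting species can fluctuate irregularly without external forcing is a basic question of population ecology. The smallest community with omnivory is the IGP module, in which a top predator eats both a consumer and that consumer's resource [1]. Tanabe and Namba [2] found chaos numerically in its Lotka–Volterra version. Hsu, Ruan and Yang [3] analyzed extinction, persistence and Hopf bifurcation in that version, and simulated its period-doubling cascade. Recent studies of related modules also rely on simulation for their chaotic regimes [4].

A homoclinic orbit to a saddle-focus offers a way to prove chaos [5]. This mechanism was proposed for Volterra equations in [6]. In food chains without omnivory it has been studied through singular limits [7] and nilpotent equilibria [8]. Niu, Kang, Tao and Wang [9] reported it for IGP with saturating feeding, on the basis of simulations and eigenvalue inequalities. Those inequalities classify the equilibrium, but they do not imply that an orbit returns to it. To our knowledge, neither the homoclinic orbit nor chaos has been proved for this model.

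Here we prove both, for a large class of communities, and show that saturation is unnecessary. We then find the exact range of efficiencies that permits chaos under linear feeding. The proofs are in the Supplementary Material (SM).

## 2 Results

### 2.1 The intraguild predation model

The model of [9], for a resource $R$, a consumer $C_1$ and an omnivore $C_2$, is

$$
\begin{aligned}
\dot R&=rR(1-R/K)-f_1(R)C_1-f_2(R)C_2,\\
\dot C_1&=(w_1f_1(R)-m_1)C_1-f_3(C_1)C_2,\\
\dot C_2&=(w_2f_2(R)+w_3f_3(C_1)-m_2)C_2,
\end{aligned}
\qquad f_i(s)=\frac{a_is}{1+b_is}.
\tag{1}
$$

The saturation coefficients $b_i$ are nonnegative, and all other parameters are positive. The $w_i$ are conversion efficiencies. Setting every $b_i=0$ gives the Lotka–Volterra model of [1–3].

The *base pair* is the subsystem $C_2=0$. We assume that it has a positive equilibrium $(x_*,y_*)$, and write the characteristic polynomial there as $\lambda^2+k\Omega\lambda+\Omega^2$ with $\Omega>0$. Our hypothesis will be $k\le 2/5$, which includes all unstable base pairs. Sufficient enrichment always achieves it. Indeed, $k^2=rx_*^2/[m_1K(K-x_*)]$ when $b_1=0$, and $k<0$ when $b_1>0$ and $K>2x_*+1/b_1$.

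### 2.2 Existence of a Shilnikov homoclinic orbit

A *Shilnikov loop* is a homoclinic orbit to an equilibrium with eigenvalues $\lambda_1<0$ and $\mu\pm i\delta$, where $\delta\ne0$ and $0<\mu<|\lambda_1|$. Every neighborhood of such a loop contains hyperbolic horseshoes [5].

**Theorem 1.** *Fix any base pair with $k\le2/5$, any $b_3\ge0$ and any $w_3>0$. Suppose that either*

*(i) $b_2\ge0$ is arbitrary and $w_2$ is sufficiently small, or*

*(ii) $w_2>0$ is arbitrary and $b_2$ is sufficiently large.*

*Then there are $a_2,a_3,m_2>0$ for which (1) has a Shilnikov loop to a coexistence equilibrium, lying in the open positive octant. The loop survives all small changes of the other parameters, after a small adjustment of $m_2$.*

Case (i) allows any saturation coefficients, and case (ii) allows any efficiencies. Along the loop, an outbreak of the omnivore depletes the resource. The omnivore then becomes rare while the base pair oscillates, and it recovers just as the base pair reaches its coexistence densities (SM Secs. I and II).

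### 2.3 Strange attractors near the loop

A horseshoe need not attract typical orbits. By a *strange attractor* we mean a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem 2.** *In case (i), assume also that $\max(b_1,b_2)(K-2x_*)<1$. Then the parameters in Theorem 1 can be chosen so that every neighborhood of the homoclinic value of $m_2$ contains a set of positive Lebesgue measure on which (1) has a strange attractor in the open positive octant.*

The extra assumption is automatic for the Lotka–Volterra model. The proof is in SM Sec. III.

### 2.4 A sharp efficiency threshold

A community is *permanent* if all positive solutions eventually enter one compact subset of the open positive octant.

**Theorem 3.** *Let $b_1=b_2=b_3=0$, and fix any $w_1,w_2,w_3>0$.*

*(a) If $w_2<w_1w_3$, there is a nonempty open set of the remaining parameters on which (1) is permanent and has a hyperbolic horseshoe in the open positive octant.*

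*(b) If $w_2\ge w_1w_3$ and (1) is permanent, every positive solution converges to the coexistence equilibrium.*

Part (a) is the new assertion, and it holds arbitrarily close to the threshold (SM Secs. IV and V). Part (b) follows from the three-species D-stability theorem of Wang, Shao and Dai [10]. The Lotka–Volterra communities of Theorems 1 and 2 are also permanent, by Lemma 4.

## 3 Discussion

Theorems 1 and 2 establish the homoclinic route proposed in [9] and widen its scope. It requires neither saturation nor a limit cycle in any two-species subsystem. The difference $w_1w_3-w_2$ already appears in the local stability analysis of IGP [1,3]. Theorem 3 shows that, under linear feeding, its sign also decides whether permanent chaos is possible. By Theorem 1(ii), strong saturation on the resource removes this restriction.

The constructions are asymptotic and use an omnivore with fast turnover, so they do not certify the particular parameter values simulated in [2,9]. Near the efficiency threshold we prove that horseshoes exist, but we make no claim about strange attractors or homoclinic orbits to the equilibrium. Theorem 3(b) does not cover communities that fail to be permanent.

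## References

1. R. D. Holt, G. A. Polis, Am. Nat. 149 (1997) 745.
2. K. Tanabe, T. Namba, Ecology 86 (2005) 3411.
3. S.-B. Hsu, S. Ruan, T.-H. Yang, J. Math. Anal. Appl. 426 (2015) 659.
4. T.-H. Chan, C.-H. Wu, arXiv:2610.23995; M. Huang, T. Yang, arXiv:2611.02246.
5. L. P. Shilnikov, Soviet Math. Dokl. 6 (1965) 163.
6. A. Arneodo, P. Coullet, C. Tresser, Phys. Lett. A 79 (1980) 259.
7. O. De Feo, S. Rinaldi, Math. Biosci. 148 (1998) 7; B. Deng, G. Hines, Chaos 12 (2002) 533.
8. F. Drubi, S. Ibáñez, P. Pilarczyk, Chaos Solitons Fractals 142 (2021) 110406.
9. Y. Niu, J. Kang, W. Tao, X. Wang, *A homoclinic route to chaos in omnivore communities*, arXiv:2508.18038.
10. H. A. Wang, Y. Shao, W. P. Dai, *The Hofbauer–Sigmund conjecture for three-species Lotka–Volterra systems*, arXiv:2612.39706.
11. I. M. Ovsyannikov, L. P. Shilnikov, Mat. Sb. 130 (1986) 552; A. J. Homburg, Nonlinearity 15 (2002) 1029.
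12. Yu. S. Ilyashenko, S. Yu. Yakovenko, Russian Math. Surveys 46:1 (1991) 1.
13. M. Benedicks, L. Carleson, Ann. Math. 133 (1991) 73; L. Mora, M. Viana, Acta Math. 171 (1993) 1.
14. J. Hofbauer, K. Sigmund, *Evolutionary Games and Population Dynamics*, Cambridge, 1998, Ch. 13.
15. A. B. Nordmark, J. Sound Vib. 145 (1991) 279.
16. S. Aubry, G. Abramovici, Physica D 43 (1990) 199.
17. P. Zgliczyński, M. Gidea, J. Differential Equations 202 (2004) 32.
18. A. Katok, Publ. Math. IHÉS 51 (1980) 137.

---

# Supplementary Material

## I. A balanced orbit of the base pair

Write the base pair as $\dot x=G(x,y)$, $\dot y=yQ(x)$, where $G=rx(1-x/K)-f_1(x)y$ and $Q=w_1f_1-m_1$. Put $\varphi(y)=y/(1+b_3y)$ and $\Sigma=\{x_*\}\times(0,y_*)$.

By the Poincaré–Bendixson theorem, the unstable separatrix of the saddle $(K,0)$ tends to a cycle or to $(x_*,y_*)$. In the second case $0\le k\le2/5$, so the equilibrium is a focus. In both cases the separatrix crosses $\Sigma$ at heights $y_1<y_2<\cdots$, with limit $y_\infty\le y_*$. The return map of $\Sigma$ is increasing, sends $(0,y_\infty)$ onto $(y_1,y_\infty)$, and moves each of these points upward.

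For $h\in(y_1,y_\infty)$, follow the solution through $(x_*,h)$ backward from $t=0$. The coordinate $y$ first rises, then falls through $h$ at a time $t_1$, and has a minimum on $\Sigma$. It then rises through $h$ at a time $t_2<t_1$. Here $x(t_2)<x_*$, because $\dot x>0$ on $\Sigma$. Define

$$
W(t)=\int_0^t[\varphi(y)-\varphi(h)]\,dt',\qquad H(h)=W(t_2).
\tag{S1}
$$

Then $W$ is negative on $[t_1,0)$, decreases on $[t_2,t_1]$, and has a nondegenerate local maximum at $t_2$. The function $H$ is analytic.

**Lemma 1.** *$H$ takes both signs.*

*Proof.* As $h\downarrow y_1$, the time $t_1$ stays bounded, while the orbit spends an unbounded part of $[t_2,t_1]$ near $(K,0)$. Hence $H\to+\infty$.

Now let $h\uparrow y_\infty$. If $y_\infty<y_*$, then $H$ tends to $-\oint[\varphi(y)-\varphi(y_\infty)]dt$ over the cycle. This is negative, since $y_\infty$ is the minimum of $y$ on the cycle.

If $y_\infty=y_*$, put $\tau=\Omega t$ and $\omega=\sqrt{1-k^2/4}$. Linearization gives

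$$
\frac{\Omega W}{\varphi'(y_*)(y_*-h)}\longrightarrow
\tau-k+e^{-k\tau/2}\Big(k\cos\omega\tau+\frac{k^2-2}{2\omega}\sin\omega\tau\Big)
\le\tau+\frac{e^{-k\tau/2}}{\omega}.
$$

The time $t_2$ lies between the second and third backward crossings of $x=x_*$. These tend to $\tau=-2\pi/\omega$ and $\tau=-3\pi/\omega$, so $\Omega t_2\in[-10,-6]$. On that interval the bound is at most $\tau+1.03e^{-\tau/5}$. This convex function is negative at both endpoints, so $H<0$. ∎

Fix a zero $h_0$ at which $H$ changes sign.

## II. Homoclinic orbit analysis: proof of Theorem 1

### A. A fast omnivore

Put $x=R$, $y=C_1$ and $a_3=1/(\varepsilon w_3)$. In case (i), take

$$z=a_2C_2,\qquad \psi=\frac{x}{1+b_2x},\qquad a_2=w_2^{-1/2},\qquad m_2=\frac{\varphi(h)}{\varepsilon}.$$

Then (1) becomes

$$
\dot x=G-\psi(x)z,\qquad \dot y=yQ(x),\qquad \dot z=z[\varphi(y)-\varphi(h)]/\varepsilon,
\tag{S2}
$$

apart from the terms $-a_3\sqrt{w_2}\,\varphi z$ in $\dot y$ and $\sqrt{w_2}\,\psi z$ in $\dot z$. For fixed $\varepsilon$, these vanish as $w_2\to0$.

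In case (ii), take $z=a_2C_2/b_2$, $a_2=b_2^{3/2}$ and $m_2=\varphi(h)/\varepsilon+w_2\sqrt{b_2}$. Now $\psi=b_2x/(1+b_2x)$, and the extra terms are $-a_3b_2^{-1/2}\varphi z$ and $-w_2\sqrt{b_2}\,z/(1+b_2x)$. Thus $b_2\to\infty$ gives (S2) with $\psi\equiv1$. Both limits hold with all derivatives on compact subsets of the open octant.

In (S2), set $X=\int_{x_*}^x dx/\psi$, $Y=\log(y/h)$, $F=G/\psi$ and $\Phi(Y)=\varphi(he^Y)-\varphi(h)$. Since $h<y_*$, the number $z_*=F(0,0)$ is positive. Regarding $Q$ as a function of $X$, we obtain

$$
\dot X=F(X,Y)-z,\qquad \dot Y=Q(X),\qquad \dot W=\Phi(Y),\qquad z=z_*e^{W/\varepsilon}.
\tag{S3}
$$

The origin is a coexistence equilibrium, with characteristic polynomial

$$\lambda^3-F_X\lambda^2-F_YQ'\lambda+z_*Q'\Phi'/\varepsilon.$$

As $\varepsilon\to0$, its roots are asymptotic to $(z_*Q'\Phi'/\varepsilon)^{1/3}\{-1,e^{\pm i\pi/3}\}$. The Shilnikov inequalities therefore hold, and $\mu/|\lambda_1|\to1/2$.

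The *free orbit* is the solution through the origin at $t=0$ when $z$ is replaced by $0$. It is the orbit of Sec. I, with $W$ given by (S1). Choose a closed rectangle $\mathcal R$ in the $(X,Y)$ plane whose interior contains the free orbit for $h=h_0$ and $t_2\le t\le0$. Modify the functions outside $\mathcal R$ so that $F$ is bounded and Lipschitz and $\alpha\le Q',\Phi'\le1/\alpha$, uniformly for $h$ near $h_0$. The loop we find will stay in $\mathcal R$.

### B. An indefinite Lyapunov function

Put $S=\Phi(Y)-W$ and

$$
V=XS+MYW+z_*\varepsilon\big(e^{W/\varepsilon}-1-W/\varepsilon\big).
$$

**Lemma 2.** *There are $M,a,r_0>0$ such that, for $\varepsilon\le r_0$ and $|W|\le r_0$,*

$$
\dot V\ge a(X^2+Y^2+W^2).
\tag{S4}
$$

*Moreover, $V<0$ implies $S\neq0$.*

*Proof.* Differentiation gives

$$
\dot V=(F-z_*)(\Phi-W)+(z-z_*)W+\Phi'XQ-X\Phi+M(QW+Y\Phi).
$$

We have $|F-z_*|\le C(|X|+|Y|)$, $\Phi'XQ\ge\alpha^2X^2$ and $Y\Phi\ge\alpha Y^2$. For large $M$, Young's inequality yields

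$$
\dot V\ge\tfrac12\alpha^2(X^2+Y^2)-C_MW^2+(z-z_*)W.
$$

Also $(z-z_*)W\ge z_*W^2/(\varepsilon+|W|)$, so (S4) holds for small $r_0$. Finally, if $S=0$, then $V\ge MY\Phi\ge0$. ∎

### C. The stable separatrix

**Lemma 3.** *One branch $\Gamma_h$ of the stable manifold of the origin can be parametrized as follows. As $\varepsilon\to0$, it tends to the origin uniformly for $t\ge0$. It tends to the free orbit uniformly on each interval $[t',0]$ such that the free orbit has $W<0$ on $[t',0)$. The convergence is locally uniform in $h$.*

*Proof.* Scale $(t,X,Y,W)$ by $(\varepsilon^{1/3},\varepsilon^{1/3},\varepsilon^{2/3},\varepsilon)$. The limit system is

$$\dot X=z_*(1-e^W),\qquad \dot Y=Q'(0)X,\qquad \dot W=\Phi'(0)Y.$$

Its stable eigenvector has signs $(-,+,-)$. That octant is backward invariant, and $W\to-\infty$ backward along the branch.

Stable manifolds depend continuously on parameters. Hence, in the unscaled variables, $\Gamma_h$ reaches a point with $X<0<Y$ and $W=-L\varepsilon$. We may let $L\to\infty$ so slowly that this whole arc shrinks to the origin. Assign time $0$ to that point.

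In a fixed neighborhood of the origin we have $F>z_*/2$. Backward from time $0$, therefore, $X$ and $W$ decrease and $Y$ increases. Thus $z\le z_*e^{-L}$ for a fixed length of time, and Gronwall's inequality gives convergence there. Afterwards $z$ is exponentially small as long as $W$ stays bounded away from zero on the negative side, so convergence continues. ∎

### D. Shooting

We use a topological shooting argument of Ważewski type. Let $T=t_2(h_0)$. At time $T$, the free orbit for $h_0$ passes through $(X_0,0,0)$ with $X_0<0$. At times $T\pm s$ it has $W<0$ and $W=O(s^2)$. In the limit $\varepsilon\to0$, these two points have

$$
V=\pm X_0Q(X_0)\Phi'(0)s+O(s^2),\qquad S=\pm Q(X_0)\Phi'(0)s+O(s^2).
\tag{S5}
$$

Choose $s$ small. Next choose a short interval $J$ around $h_0$ whose endpoints satisfy $H(h_-)<0<H(h_+)$. Finally choose $\varepsilon$ small. By Lemma 3, for $h\in J$ the orbit $\Gamma_h$ has $0<V\le Cs$ and $|Y|+|W|\le Cs$ at time $T+s$.

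Follow $\Gamma_h$ backward from that time. As long as $V\ge0$ and $|W|\le r_0$, (S4) gives

$$
\int(X^2+Y^2+W^2)\,dt\le Cs,\qquad Y^2+W^2\le Cs.
\tag{S6}
$$

The second bound follows from the first by integrating the derivative of $Y^2+W^2$. Since $s$ is small, the orbit cannot reach $|W|=r_0$ while $V\ge0$. It cannot blow up either, since $z$ is bounded for fixed $\varepsilon$.

If $V$ reaches zero, it immediately becomes negative, and $S$ then has a definite sign. We call $h$ of *type* $+$ or $-$ accordingly. Otherwise we call $h$ of type $0$. Types $+$ and $-$ are open conditions. Indeed, while $|W|<r_0$, the function $V$ stays negative in backward time, so $S$ cannot change sign.

**The endpoint $h_-$ has type $+$.** Its free orbit has $W<0$ on $[T-s,0)$. By Lemma 3 and (S5), $\Gamma_{h_-}$ stays in $|W|<r_0$ on $[T-s,T+s]$ and ends, at time $T-s$, with $V<0$ and $S>0$.

**The endpoint $h_+$ has type $-$.** Going backward, its free orbit first reaches $W=0$ at a time $t_3$, where $X<0$ and $\Phi=-2\beta<0$. The limiting value of $V$ there is $X\Phi>0$. By Lemma 3 and (S4), $\Gamma_{h_+}$ has $V>0$ until times arbitrarily close to $t_3$, once $\varepsilon$ is small.

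While $V\ge0$, (S6) makes $Y$ and $W$ equicontinuous in $t$, uniformly in $\varepsilon$. So there is an $\eta>0$, independent of $\varepsilon$, such that $\Phi\le-\beta$ and $S<0$ on $[t_3-\eta,t_3+\eta]$ as long as $V\ge0$.

Suppose $V\ge0$ on this whole interval. Then $W\ge\beta\eta/4$ on $[t_3-\eta,t_3-\eta/2]$. There $\dot X=F-z\to-\infty$ uniformly as $\varepsilon\to0$, which contradicts the bound on $\int X^2dt$. Hence $V$ vanishes at a point where $S<0$.

**Type $0$ gives a loop.** Since $J$ is connected, some $h\in J$ has type $0$. For this $h$, (S6) holds on $(-\infty,T+s]$. Let $C_0=\sup|F|$, so that $\dot X\le C_0$, and fix a small $\varrho>0$ independent of $s$.

- If $X\ge\varrho$ at some time, then $X\ge\varrho/2$ on the preceding interval of length $\varrho/(2C_0)$.
- If $X\le X_0-\varrho$ at some time, then $X\le X_0-\varrho/2$ on the following interval of that length. This interval must end before $T+s$.

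Both cases contradict (S6) for small $s$. Thus the orbit stays in $\mathcal R$. It is square integrable and has bounded derivative, so it tends to the origin as $t\to-\infty$. It is therefore a homoclinic orbit of the unmodified system (S2).

### E. Return to the full model

Near a parameter of type $0$, let $d(h)$ be an analytic signed distance from $\Gamma_h$, at a fixed large negative time, to the local unstable manifold of the origin. If $d=0$, the type is $0$. If $d\neq0$, the backward orbit leaves the origin along one of the two stable branches, according to the sign of $d$. On those branches $V<0$, and $S$ has opposite signs. So the sign of $d$ determines the type.

The set of type $0$ is closed, omits the endpoints of $J$, and is locally the zero set of an analytic function. It is therefore finite. Since the endpoints have opposite types, $d$ changes sign at one of these points.

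This sign change survives small smooth perturbations near the loop. By part A, it survives in (1) for small $w_2$ in case (i), and for large $b_2$ in case (ii). The resulting splitting function is analytic in $m_2$ and has a zero of odd order, which again survives perturbation. This proves Theorem 1. ∎

## III. Strange attractors: proof of Theorem 2

Rescaling near a saddle-focus loop is classical [11]. We give the calculation because our splitting function may have a multiple zero.

Put $A_0=a_1h/(1+b_1x_*)$ and $B_0=r(1-x_*/K)$, so that $0<A_0<B_0$. With $b=\max(b_1,b_2)$, the trace of (S3) at the origin is

$$
x_*\Big[-\frac rK+\frac{b_1A_0}{1+b_1x_*}+\frac{b_2(B_0-A_0)}{1+b_2x_*}\Big]
\le x_*\Big[-\frac rK+\frac{bB_0}{1+bx_*}\Big]<0.
$$

The last inequality is the hypothesis of the theorem. Normalize the eigenvalues of (1) to $-1$ and $\nu\pm i\omega$. For small $\varepsilon$, and then small $w_2$, we have $\nu<1/2$ with $\nu$ as close to $1/2$ as we wish.

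We use two known results.

- **Linearization [12].** A smooth family near a hyperbolic equilibrium is $C^\ell$-linearizable, jointly in the parameter, if there are no resonances up to a finite order. That order depends only on $\ell$ and on bounds for the ratios of the real parts of the eigenvalues.
- **Hénon-like families [13].** Consider a smooth family $(\xi,\upsilon)\mapsto(1-a\xi^2+\beta\upsilon,\xi)+O(|\beta|^3)$, with $\beta\ne0$ sufficiently small. Suppose the error bound also holds for derivatives in $(a,\xi,\upsilon)$ up to a fixed finite order. Then the family has strange attractors for a set of $a$ near $2$ of positive measure.

A resonance of bounded order would make $\nu$ rational with bounded denominator. This is impossible just below $1/2$, so we may linearize with $\ell$ as large as needed. Let $p$ be the deviation of $m_2$ from its homoclinic value. Locally,

$$\dot\zeta=(\nu+i\omega)\zeta,\qquad \dot\eta=-\eta,\qquad \zeta\in\mathbb C.$$

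Use the entry section $\eta=1$ and the exit section $\zeta=e^u$, with $u$ real and small. The global passage is a local diffeomorphism $(u,\eta)\mapsto\zeta=\Gamma(u,\eta,p)$. Place $u=0$ at the point of the curve $\Gamma(\cdot,0,p)$ nearest to zero. Then

$$
\Gamma(0,0,p)=ie^{i\vartheta}d,\qquad \Gamma_u(0,0,p)=Ae^{i\vartheta},\qquad A>0.
$$

Here $d$ is $p^n$ times a nonvanishing smooth function, with $n$ odd. We work on the side where $d>0$.

Write $\eta=e^{-T}$ on the exit section. The return with $j$ turns is exactly

$$
\bar T=(2\pi j-\arg\Gamma)/\omega,\qquad \bar u=\log|\Gamma|+\nu\bar T.
$$

Take $u=ds/A$ with $s$ bounded, and $T=\nu^{-1}\log(1/d)+O(1)$. Put $\beta_0=d^{1/\nu-2}$, which tends to zero. Then

$$
\begin{aligned}
\bar u&=\log d+\nu(2\pi j-\vartheta)/\omega+f(s)+O(d),\\
\bar T&=(2\pi j-\vartheta-\operatorname{arccot}s)/\omega+O(d),
\end{aligned}
\qquad f=\tfrac12\log(1+s^2)-\frac\nu\omega\operatorname{arccot}s.
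$$

These estimates hold with derivatives in $s$, and derivatives involving $T$ are $O(d\beta_0)$. Since $f'=(s+\nu/\omega)/(1+s^2)$, the function $f$ has a nondegenerate minimum. The implicit function theorem gives a point $(s_c,T_c)$, depending on $p$, at which $\partial_s\bar u=0$ and $\bar T=T$.

At this point, $\bar u-u=\log d+2\pi j\nu/\omega+O(1)$. For each large $j$, this vanishes at some $p_j$, with $p_j\to0$. Its derivative in $p$ is $n/p+O(j)\sim n/p$, because $j=O(|\log|p||)$.

Substitute $s=s_c+\kappa_1d\,\xi$ and $T=T_c+\kappa_2d\,\upsilon$, with suitable factors $\kappa_i$ of order one. Taylor's formula gives

$$
\bar\xi=a-\xi^2+\beta\upsilon+O(d),\qquad \bar\upsilon=\xi+O(d),
$$

where $a$ is $(\bar u-u)/d^2$ at the center, times a nonzero factor of order one. The exact Jacobian of the return has size $e^{-T}/|\Gamma|^2\asymp\beta_0$, so $|\beta|\asymp\beta_0$.

The parameter $a$ sweeps $[1,3]$ on a $p$-interval of length comparable to $|p_j|d^2$. Each derivative in $p$ costs at most $O(1/|p|)$, so each derivative in $a$ gains $O(d^2)$. The error estimates therefore hold with parameter derivatives, and $\beta$ may be frozen on this interval.

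For $\nu>3/7$ we have $d=o(|\beta|^3)$. Dividing $\xi$ and $\upsilon$ by $a$ gives the Hénon-like form above. Its strange attractors lie near the loop, and hence in the open octant. ∎

## IV. The Lotka–Volterra model

### A. Permanence and proof of Theorem 3(b)

For $b_i=0$, the vector of per-capita growth rates is $\gamma=(r,-m_1,-m_2)^{\mathsf T}-B(R,C_1,C_2)^{\mathsf T}$, where

$$
B=\begin{pmatrix}r/K&a_1&a_2\\-w_1a_1&0&a_3\\-w_2a_2&-w_3a_3&0\end{pmatrix},\qquad
\Delta=\det B=\frac{rw_3a_3^2}{K}+a_1a_2a_3(w_1w_3-w_2).
$$

**Lemma 4** (cf. [3,14]). *The system is permanent if and only if it has a positive equilibrium $E^*$ and $\Delta>0$.*

*Proof.* A weighted sum of the three densities, with rapidly decreasing weights, shows that solutions are uniformly ultimately bounded. Necessity is then the standard index condition [14]. For sufficiency, Jansen's criterion [14] requires a positive vector $\pi$ with $\pi\cdot\gamma>0$ at every boundary equilibrium $E$.

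We have $\gamma(E)=B(E^*-E)$. If $E$ lacks only $C_2$, this gives $\gamma_3=\Delta C_2^*/(w_1a_1^2)>0$. If $E$ lacks only $C_1$, it gives $\gamma_2=\Delta C_1^*/(w_2a_2^2)>0$. At $(K,0,0)$ we have $\gamma_1=0$ and $\gamma_2>0$, and at the origin $\gamma_1>0$. Hence $\pi_1\gg\pi_2\gg\pi_3>0$ works. ∎

Now suppose that $w_2\ge w_1w_3$ and the system is permanent. For $D=\operatorname{diag}(d_i)>0$, the characteristic polynomial $\lambda^3+\sigma_1\lambda^2+\sigma_2\lambda+\sigma_3$ of $-DB$ has positive coefficients, and

$$
\sigma_1\sigma_2-\sigma_3=\frac{rd_1^2}{K}(w_1a_1^2d_2+w_2a_2^2d_3)+d_1d_2d_3a_1a_2a_3(w_2-w_1w_3)>0.
$$

Thus $-DB$ is Hurwitz for every positive diagonal $D$. Theorem 1 of [10] states that, for three species, this implies convergence of all positive solutions to the positive equilibrium. This proves (b). ∎

### B. Reduction to an impact oscillator

Let $\rho=w_2/(w_1w_3)<1$. For small positive $k,\varepsilon,\sigma$, choose

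$$
r=1+k,\quad K=\frac rk,\quad m_1=1,\quad a_1=\frac1{w_1},\quad
a_2=a_3=\frac1{w_1w_3\sigma\varepsilon},\quad m_2=\frac{1+\rho-\sigma}{\sigma\varepsilon}.
$$

Put $R=1+\sigma u$, $a_1C_1=1+\sigma v$ and $a_2C_2=\sigma\zeta$. As $\sigma\to0$, the system converges smoothly on compact sets to

$$
\dot u=-ku-v-\zeta,\qquad \dot v=u-\zeta,\qquad \varepsilon\dot\zeta=\zeta(1+\rho u+v).
$$

Set $p=1+\rho u+v$, $q=(1-\rho k)u-\rho v$ and $Z=(1+\rho)\zeta=e^{w/\varepsilon}$. Then

$$
\dot w=p,\qquad \dot p=q-Z,\qquad \dot q=1-p-kq-\kappa Z,\qquad
\kappa=\frac{1-\rho-\rho k}{1+\rho}>0.
\tag{S7}
$$

This system has an equilibrium with $Z=1/(k+\kappa)>0$. Since $\Delta>0$, Lemma 4 gives permanence for small $\sigma$.

**The limit $\varepsilon\to0$.** We claim that solutions of (S7) converge to those of the following impact system, provided $q<0$ at each contact. In $w<0$, the motion is the *free flow*, obtained by setting $Z=0$. On reaching $w=0$ with $p=P\ge0$, it jumps by

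$$
(P,q)\longmapsto(-P,q-2\kappa P).
\tag{S8}
$$

To prove this, put $E=p^2/2+\varepsilon Z$ and $\tilde q=q-\kappa p$. Then $\dot E=pq$ and $\dot{\tilde q}=1-p-(k+\kappa)q$. So $w,E,\tilde q$ are bounded and equi-Lipschitz on bounded time intervals. Every subsequential limit has $w\le0$ and follows the free flow where $w<0$.

Near a contact, $q\le\tilde q+\kappa\sqrt{2E}$, and this bound is close to the negative incoming value of $q$. Thus $w$ is uniformly strictly concave there, and the limit leaves the wall at once. Continuity of $E$ and $\tilde q$ gives (S8). The limit is unique, even at grazing contacts, so the convergence is uniform on compact sets of initial data.

### C. The limit of weak damping

Label a free orbit by its peak $(w,p,q)=(\delta,0,-A)$, and write

$$
\delta=2\pi^2kD,\qquad A=\frac{2\pi}{1-e^{-\pi k}}-2\pi U.
$$

As a Poincaré section, use the points one unit of free time before these peaks. All estimates below are uniform for $(D,U)$ in compact sets. In particular, $A=2/k+O(1)$.

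If $D>0$, contact occurs a time $O(k)$ before the peak, with $P=2\pi\sqrt{2D}+O(k)$. Over such times $q$ changes by $O(k)$. By (S8), the outgoing free orbit has peak data $A+2\kappa P+O(k)$ and $\delta(1+O(k))$. Thus the impact gives

$$
(D,U)\mapsto(D,U-c\sqrt{D_+})+O(k),\qquad c=2\sqrt2\,\frac{1-\rho}{1+\rho},
$$

where $D_+=\max(D,0)$.

For the free flight to the next peak $(\delta',0,-A')$, put $\omega=\sqrt{1-k^2/4}$. The quantity $w+q+kp$ has derivative $1$. The quantity $q+(k/2+i\omega)(p-1)$ is multiplied by $e^{(-k/2+i\omega)t}$. If the flight lasts a time $T$, then

$$
\delta'-A'=\delta-A+T,\qquad A'+k/2+i\omega=(A+k/2+i\omega)e^{(-k/2+i\omega)T}.
$$

Comparing arguments and moduli gives $T=2\pi+O(k^2)$ and $A'=Ae^{-\pi k}+O(k^2)$. The flight therefore acts by $(D,U)\mapsto(D+U,U+1)+O(k)$.

Taking $\sigma\to0$, then $\varepsilon\to0$, then $k\to0$, the return map of (1) converges uniformly on compact sets to

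$$
\mathcal T(D,U)=\big(D+U-c\sqrt{D_+},\ U+1-c\sqrt{D_+}\big).
$$

Its orbits satisfy

$$
D_{m+1}-2D_m+D_{m-1}=1-c\sqrt{(D_m)_+}.
\tag{S9}
$$

The square root is the grazing singularity familiar from Nordmark's work [15]. We need a horseshoe for every $c>0$, however small.

## V. A horseshoe for every $c>0$: proof of Theorem 3(a)

The construction uses large amplitudes, in the spirit of the anti-integrable limit [16]. While $D_m\le0$, a solution of (S9) follows a parabola

$$D_m=\tfrac12(m-s)(m-\theta),\qquad v=(\theta-s)/2>0.$$

After an excursion into $D>0$, it follows another parabola, with data $s',\theta',v'$.

Define the trapezoid-rule error

$$
g(\alpha)=\sum_{j\in\mathbb Z}\Big[\frac{\sqrt{(j+\alpha)_+}+\sqrt{(j+\alpha+1)_+}}2-\int_{j+\alpha}^{j+\alpha+1}\sqrt{u_+}\,du\Big].
$$

The terms are $O(j^{-3/2})$ as $j\to+\infty$, with derivatives $O(j^{-5/2})$. So $g$ is continuous and $1$-periodic. Only one sample is non-Lipschitz at $\alpha=0$, which gives

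$$
g(\alpha)=g(0)+\sqrt{\alpha_+}+O(|\alpha|).
\tag{S10}
$$

**Lemma 5.** *There is a constant $\tau>0$ such that, uniformly in $\theta$ as $v\to\infty$,*

$$
s'=\theta+\tau(v/c^2)^{1/3}+o(1),\qquad v'=v+c\sqrt v\,[g(s')-g(-\theta)+o(1)].
$$

*Proof.* Put $h=(c^2/v)^{1/3}$, $\xi_m=hD_m/v$ and $t_m=(m-\theta)h$. Then

$$
\xi_{m+1}-2\xi_m+\xi_{m-1}=-h^2\sqrt{(\xi_m)_+}+h^4/c^2.
$$

At the two samples straddling $\theta$ we have $\xi_m=t_m+O(h^4)$.

Let $\Xi$ solve $\Xi''=-\sqrt{\Xi_+}$, with $\Xi(t)=t$ for $t\le0$. It returns to zero at a time $\tau$, with slope $-1$. Let $d_m$ be the distance from $t_m$ to $\{0,\tau\}$. The truncation error of $\Xi$ in the recurrence is $O(h^4(h+d_m)^{-3/2})$, and these errors sum to $O(h^{5/2})$.

Put $e_m=\xi_m-\Xi(t_m)$ for $t_m\le\tau+3h$, and let $\bar e=\max|e_m|$. The difference of the square roots is at most $C|e_m|/\sqrt{h+d_m}$, except at a bounded number of samples near $0$ and $\tau$. At those samples it is at most $\sqrt{\bar e}$. Summing the recurrence twice gives

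$$
|e_m|\le Ch^{3/2}+Ch\sqrt{\bar e}+C\sum_{j<m}\frac{h|e_j|}{\sqrt{h+d_j}}.
$$

The weights in the last sum have bounded total. Gronwall's inequality gives $\bar e\le C(h^{3/2}+h\sqrt{\bar e})$, so $\bar e=O(h^{3/2})$. This proves the formula for $s'$, and shows that $v'/v\to1$.

For the second formula, put $\Delta_m=D_{m+1}-D_m$. On a parabola, $\Delta_m^2-D_m-D_{m+1}=v^2-1/4$. By (S9), this expression changes at index $m$ by $-c\sqrt{(D_m)_+}\,(D_{m+1}-D_{m-1})$. Summing over the excursion yields

$$
v'^2-v^2=-2c\sum_m\tfrac12\Big(\sqrt{(D_m)_+}+\sqrt{(D_{m+1})_+}\Big)\Delta_m.
$$

This is the trapezoid rule for $\int\sqrt{D_+}\,dD$ along a path that starts and ends in $D\le0$. That integral vanishes, so only the quadrature errors contribute.

Fix a large $L$. During the first $L$ steps, $D_m/v=m-\theta+o(1)$. During the last $L$ steps, $D_m/v=s'-m+o(1)$. Together these steps contribute

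$$v^{3/2}\big[g(-\theta)-g(s')+O(L^{-1/2})+o(1)\big].$$

Between them the sequence is concave, with $|\Delta_m|\le2v$ and $D_m\ge Lv/2$. Each error there is at most $Cv^2|\Delta_m|D_m^{-3/2}$, so their sum is $O(v^{3/2}L^{-1/2})$. Letting $L\to\infty$ and using $v'+v\sim2v$ completes the proof. ∎

By (S10), we can fix $\alpha\in(0,1/2)$ with $g(\alpha)>g(-\alpha)$. The roots $(s,\theta)$, with $s<0$ and $\theta>1$, are coordinates on the part of the phase plane where $D_0,D_1<0$. For a large integer $n$, define two disjoint rectangles

$$
N_j=\{|s+n|\le2,\ |\theta-n-j|\le\alpha\},\qquad j=0,1.
$$

On both rectangles $v=n+O(1)$. The sequence $\tau(n/c^2)^{1/3}$ tends to infinity with increments tending to zero. We may therefore take $n\to\infty$ along a subsequence on which it is within $o(1)$ of an integer $\ell_n$.

Put $m=2n+\ell_n$ and write $\theta=n+j+\vartheta$ on $N_j$. By Lemma 5, the iterate $\mathcal T^m$ sends this point to

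$$
\bar s=-n+j+\vartheta+o(1),\qquad
\bar\theta=\bar s+2v'=n+2c\sqrt n\,[g(\vartheta)-g(-\vartheta)+o(1)].
$$

For large $n$, the image of each rectangle lies strictly inside the strip $|s+n|<2$. Its two edges $\vartheta=\pm\alpha$ map to opposite sides of $N_0\cup N_1$. Thus each rectangle covers both rectangles in the sense of [17].

These covering relations persist under small uniform perturbations. They give a compact invariant set that is semiconjugate onto the full shift on two symbols [17].

Fix such an $n$. Then choose $k$, $\varepsilon$ and $\sigma$ small, in that order. By Sec. IV, the $m$-th iterate of the return map of (1) satisfies the same covering relations. It therefore has positive topological entropy on a compact invariant set in the open octant. This map is a smooth surface diffeomorphism onto its image, so Katok's theorem [18] gives a hyperbolic horseshoe.

The horseshoe persists under small parameter changes, and so do the conditions of Lemma 4. This proves Theorem 3(a). ∎
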